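\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Virr}{V_{irr}(d;\,d_1,\ldots,d_r;\,k)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Adjoints and families of nodal curves]{Adjoint curves and families of nodal curves on the blown-up plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greuel, Lossen and Shustin gave numerical conditions under which the variety of irreducible $k$-nodal curves in a linear system on the plane blown up at generic points is smooth, irreducible and non-empty. We give short proofs of these three theorems, under weaker hypotheses and including the statements on reducible curves. The main observation is that a curve of least degree through the nodes has no adjoint through the nodes. By duality, this reduces smoothness to one application of Hirschowitz's criterion. Irreducibility follows by repeating the argument while blowing up the nodes one at a time.
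\end{abstract}

\maketitle

\section*{Introduction}

The irreducible curves with $k$ nodes in a complete linear system on a rational surface $S$ form a variety, and one asks whether it is smooth, irreducible and non-empty. In the plane, all three answers are positive whenever the genus formula allows $k$ nodes, by F.~Severi \cite{Sev} and J.~Harris \cite{Har}. Severi's proof of smoothness extends to curves $C$ with $K_S\cdot C<0$ (see \cite{Tan}), but on the plane blown up at many points this inequality is very restrictive.

For generic points, G.-M.~Greuel, C.~Lossen and E.~Shustin \cite{GLS} answered the three questions under conditions which allow $k$ to grow quadratically with the degree. Their proof of smoothness restricts the linear system to an auxiliary curve through the nodes, which may be reducible and singular. Besides a criterion of A.~Hirschowitz \cite{Hir}, it needs the vanishing theorem of \cite{GrK} for torsion-free sheaves, a bound for curves of negative self-intersection, and estimates on each component of the auxiliary curve. For irreducibility, the nodes are moved in three stages, each with its own auxiliary curves. Later quadratic criteria, for the plane and for other surfaces, rest on Bogomolov instability or on the Castelnuovo function \cite{ChS,GLS97,GLS00,Ke1,Ke2}.

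We use the auxiliary curve of \cite{GLS}, but compute no cohomology on it. It comes from a plane curve of least degree through the nodes. Its adjoints have smaller degree, so none of them passes through the nodes, and Serre duality on the nodal curve turns this into the required vanishing (Proposition~\ref{key}). Of the tools listed above only Hirschowitz's criterion remains, and we include its short proof.

In Section~1 this gives the Smoothness Theorem of \cite{GLS} with one of its two hypotheses removed. In Section~2 the same proposition gives the Irreducibility Theorem, since a node which is already in generic position can be treated as one more blown-up point. In Section~3 we prove the Existence Theorem for ten or more points, with Castelnuovo--Mumford regularity in place of the five-step construction of a smooth curve in \cite{GLS}. We do not reprove the separate classification in \cite{GLS} of the non-empty families for at most nine points.

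The general plan is that of \cite{GLS}. We take from there the auxiliary curve and the extra line through a node, the reduction to irreducible components, the fibration by the position of the nodes, and the production of nodes by adding lines. The duality step is the classical completeness of the adjoint series, compare \cite[Proposition~3.3]{ChS}. The use of minimality to exclude adjoints, and the resulting induction in Section~2, are new as far as we know.

\section*{Notation and terminology}

The ground field is algebraically closed of characteristic zero, and $[x]$ is the integer part of $x$. The empty curve counts as a plane curve of degree $0$.
\begin{itemize}
\item $\pi:\PP^2_r\to\PP^2$ is the blow-up at distinct points $p_1,\ldots,p_r$. Except in Proposition~\ref{key} they are \emph{generic}: they lie in a dense open subset of $(\PP^2)^r$, which may depend on the numerical data.
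\item $E_0$ is the pull-back of a line, $E_1,\ldots,E_r$ are the exceptional divisors, and $K=-3E_0+\sum_{i=1}^rE_i$ is the canonical class. We write $\ko=\ko_{\PP^2_r}$ and $H^i(D)=H^i(\PP^2_r,\ko(D))$. Recall that $H^1(\ko)=H^2(\ko)=0$.
\item A \emph{nodal} curve is a reduced curve whose singular points are all nodes. The ideal sheaves of a finite set $Z$ and of a point $z$ are $\kj_Z$ and $\fm_z$.
\item $\Virr$ consists of the irreducible nodal curves with exactly $k$ nodes in $|dE_0-\sum_{i=1}^r d_iE_i|$. We put $h=[\sqrt{2k}\,]$.
\item For a nodal curve $C\in|D|$, the variety $V(|D|;C)$ consists of the nodal curves in $|D|$ whose components correspond bijectively to those of $C$, with the same classes and the same numbers of nodes.
\end{itemize}

We use the standard deformation theory of nodes (see \cite{Tan}, \cite[\S1]{ChS}). Let $C=\{f=0\}$ be nodal with set of nodes $Z=\{z_1,\ldots,z_k\}$. The curves near $C$ which keep the node $z_j$ form a smooth hypersurface germ in $|C|$. A first order deformation $f+\varepsilon g$ is tangent to it exactly if $g(z_j)=0$, and then the node moves by $-\mathrm{Hess}_{z_j}(f)^{-1}dg(z_j)$. This has two consequences.
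\begin{itemize}
\item[(N1)] If $H^1(\kj_Z(C))=0$, the $k$ hypersurface germs meet transversally. This is the \emph{T-property}. The family of $k$-nodal curves is then smooth at $C$, and any set of nodes can be smoothed while the others are kept.
\item[(N2)] If, in addition, $H^1(\fm_{z_1}\cdots\fm_{z_s}\kj_Z(C))=0$, then $H^0(\kj_Z(C))$ maps onto $\bigoplus_{j\le s}\fm_{z_j}/\fm_{z_j}^2$. So the map from this family to $(\PP^2_r)^s$ which records the first $s$ nodes is a submersion at $C$.
\end{itemize}

\section{Smoothness}

\subsection{Formulation of the result}

\begin{theorem}[Smoothness Theorem]\label{smooth}
Let $r\ge2$, $d\ge1$ and $d_1,\ldots,d_r\ge0$. If
\begin{equation}\label{S}
[\sqrt{2k}\,]\;<\;d+3-\sqrt2\,\sqrt{2+\sum_{i=1}^r(d_i+1)(d_i+2)}\,,
\end{equation}
then $\Virr$ is smooth and has the T-property. The same holds for $V(|D|;C)$ if $C\in|D|$ is a nodal curve each of whose irreducible components satisfies \eqref{S}, for its own class and its own number of nodes.
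\end{theorem}

In \cite{GLS} this is proved for $r\ge10$, assuming both \eqref{S} and
\[
[\sqrt{2k}\,]\;<\;\frac d2+3-\frac{\sqrt2}{2}\sqrt{\sum_{i=1}^r(d_i+2)^2}\,.
\]
For fixed $d_i$ and large $d$, dropping this condition raises the admissible number of nodes from about $d^2/8$ to about $d^2/2$.

\subsection{Vanishing criteria}

Let $C\subset\PP^2_r$ be a nodal curve with $k$ nodes, let $Z$ be the set of nodes, and let $\nu:\tilde C\to C$ be the normalization. Define $e=e(C)$ as the least degree of a plane curve passing through the images of those nodes which lie on no exceptional divisor. The forms of degree $e-1$ span a space of dimension $e(e+1)/2$, so
\begin{equation}\label{e}
e(e+1)\le 2k,\qquad\text{and in particular}\quad e\le h.
\end{equation}

At a node $xy=0$, the $j$-th power of the maximal ideal of $\ko_C$ is $(x^j)\oplus(y^j)$ for $j\geq1$. Hence $\kj_Z\ko_C$ and $\fm_z\kj_Z\ko_C$, for $z\in Z$, are ideals of $\nu_*\ko_{\tilde C}$. The first is the conductor:
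\begin{equation}\label{cond}
\kj_Z\ko_C=\mathcal{H}om(\nu_*\ko_{\tilde C},\ko_C),\qquad
\kj_Z\ko_C(K+C)=\nu_*\omega_{\tilde C}.
\end{equation}
For $\kj=\kj_Z$ or $\kj=\fm_z\kj_Z$ there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\ko(-C)\longrightarrow\kj\longrightarrow\kj\ko_C\longrightarrow0 .
\end{equation}
Twisting it by $C$ gives
\begin{equation}\label{iso}
H^1(\kj(C))\cong H^1(C,\kj\ko_C(C)).
\end{equation}

\begin{proposition}\label{key}
Let $p_1,\ldots,p_r$ be any distinct points, let $C\in|dE_0-\sum d_iE_i|$ be an irreducible nodal curve, and put $e=e(C)$. Let $E$ be a sum of distinct exceptional divisors which includes all those containing a node of $C$.
\begin{itemize}
\item[(a)] If $d>e$ and $H^1(C-eE_0-E)=0$, then $H^1(\kj_Z(C))=0$.
\item[(b)] If $d>e+1$ and $H^1(C-(e+1)E_0-E)=0$, then $H^1(\fm_z\kj_Z(C))=0$ for every $z\in Z$.
\end{itemize}
\end{proposition}

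\begin{proof}
Let $H$ be a plane curve of degree $e$ as in the definition of $e(C)$. In case (a) put $A=\pi^*H+E$ and $\kj=\kj_Z$. In case (b) take a line $L$ through $\pi(z)$, and put $A=\pi^*(H+L)+E$ and $\kj=\fm_z\kj_Z$. In both cases the equation of $A$ lies in $\kj$, the set $A\cap C$ is finite, and $H^1(C-A)=0$.

Every member of $|K+A|$ is the sum of exceptional divisors and of the pull-back of a plane curve of degree $e-3$ or $e-2$. By the minimality of $e$ it does not contain $Z$. Thus $H^0(\kj_Z(K+A))=0$. By Serre duality we also have $H^1(K+A-C)=0$. So \eqref{seq}, for $\kj_Z$ and twisted by $K+A$, gives
\[
H^0(C,\kj_Z\ko_C(K+A))=0 .
\]
Put $\kf=\nu_*\ko_{\tilde C}\otimes\ko(C-A)$. Since $\omega_C=\ko_C(K+C)$, the last group equals $\mathrm{Hom}(\kf,\omega_C)$ by \eqref{cond}. Duality on $C$ now gives $H^1(C,\kf)=0$.

As $\kj\ko_C$ is an ideal of $\nu_*\ko_{\tilde C}$, multiplication by the equation of $A$ maps $\kf$ into $\kj\ko_C(C)$. This map is injective, and its cokernel is supported on the finite set $A\cap C$. Hence $H^1(C,\kj\ko_C(C))=0$, and \eqref{iso} finishes the proof.
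\end{proof}

\begin{remark}\label{add}
By \eqref{cond} and \eqref{iso}, $H^1(\kj_Z(C))\cong H^1(\tilde C,\omega_{\tilde C}\otimes\nu^*\ko(-K))$ for every nodal curve $C$. If $C$ has irreducible components $C_1,\ldots,C_n$, then $\tilde C$ is the disjoint union of their normalizations. Therefore
\[
H^1(\kj_Z(C))\cong\bigoplus_{j=1}^nH^1(\kj_{\mathrm{Sing}\,C_j}(C_j)).
\]
\end{remark}

The second criterion is due to Hirschowitz, as is the method of its proof.

\begin{proposition}[\cite{Hir}]\label{hir}
Let $p_1,\ldots,p_r$ be generic, and let $n,m_1,\ldots,m_r$ be non-negative integers with
\begin{equation}\label{H}
(n+3)^2\;\ge\;4+2\sum_{i=1}^r m_i(m_i+1).
\end{equation}
Then $H^1(nE_0-\sum m_iE_i)=0$.
\end{proposition}

\begin{proof}
The group equals $H^1(\PP^2,\ki_X(n))$, where $X$ is the scheme with ideal $\ki_X=\prod\fm_{p_i}^{m_i}$. We ignore points of multiplicity zero. Condition \eqref{H} says that $\deg X<N_n:=[(n+3)^2/4]$.

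Fix a line $L$. We prove the vanishing by induction on $n$, allowing some of the $p_i$ to be generic points of $L$, provided that the sum $\sigma$ of their multiplicities is at most $n+1$. For $n=0$ we have $\deg X\le1$, and the claim is clear. Let $n\ge1$ and put $c=N_n-N_{n-1}=[(n+3)/2]$. By semicontinuity we may move further points onto $L$ for as long as $\sigma\le n+1$. When no more can be moved, choose a line $M$ as follows.
\begin{itemize}
\item If $\sigma\ge c$, or if all the points lie on $L$, take $M=L$.
\item Otherwise $\sigma\le c-1\le n$, and some $p_i\notin L$ has $m_i\ge n+2-\sigma\ge c$. Also $m_i\le n+1$ by \eqref{H}. Take for $M$ a line through $p_i$ and no other $p_j$.
\end{itemize}
In both cases $\mu=\deg(X\cap M)\le n+1$. Lowering the multiplicities on $M$ by one gives a scheme $X'$ of degree $\deg X-\mu$ and an exact sequence
\[
0\longrightarrow\ki_{X'}(n-1)\longrightarrow\ki_X(n)\longrightarrow\ko_M(n-\mu)\longrightarrow0 .
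\]
The last sheaf has no $H^1$, and the multiplicities of $X'$ on $L$ add up to at most $n$. If $\mu\ge c$, then $\deg X'<N_{n-1}$. If $\mu<c$, all the points lie on $L$, and $\deg X'\le c(c-1)/2<c(c-1)\le N_{n-1}$. So the induction hypothesis applies to $X'$.
\end{proof}

\subsection{Proof of the Smoothness Theorem}

Let $C\in\Virr$ and $e=e(C)$. By \eqref{e} and \eqref{S},
\[
d-e+3\;>\;\sqrt{4+2\sum\nolimits_{i=1}^r(d_i+1)(d_i+2)}\;>\;3 .
\]
So $d>e$, and $H^1((d-e)E_0-\sum(d_i+1)E_i)=0$ by Proposition~\ref{hir}. Proposition~\ref{key}(a), with $E=E_1+\cdots+E_r$, gives $H^1(\kj_Z(C))=0$. The first assertion follows from (N1).

For a curve in $V(|D|;C)$ we now have this vanishing for every component (for an exceptional divisor it reads $H^1(E_i)=0$, which always holds). By Remark~\ref{add} it holds for the whole curve. A family of $k$-nodal curves can be normalized simultaneously, so $V(|D|;C)$ is open in the variety of all nodal curves in $|D|$ with as many nodes as $C$. Thus (N1) applies again. \qed

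\section{Irreducibility}

\subsection{Formulation of the result}

\begin{theorem}[Irreducibility Theorem]\label{irred}
Let $r\ge2$, and let $d,d_1,\ldots,d_r$ be positive integers such that
\begin{align}
3\,[\sqrt{2k}\,]+2&\;\le\; d,\label{I1}\\
[\sqrt{2k}\,]&\;<\;\frac d2+1-\frac{\sqrt2}{2}\sqrt{\sum_{i=1}^r(d_i+2)^2}\,.\label{I2}
\end{align}
Then $\Virr$, if not empty, is smooth and irreducible.

If $C\in|D|$ is a nodal curve, and the variety $V_{irr}$ of each of its irreducible components is irreducible, then $V(|D|;C)$ is irreducible.
\end{theorem}

The hypotheses in \cite{GLS} are \eqref{I2} and $h<\frac d4+1-\frac14\sqrt{\sum d_i^2}$. They give $d\ge2h+5$ and $d\ge4h-2$, respectively. Adding these we get $2d\ge6h+3$, so they imply \eqref{I1}.

\subsection{Proof of the Irreducibility Theorem}

By \eqref{I2}, $d-2h+2$ is positive and
\begin{equation}\label{sq}
(d-2h+2)^2\;>\;2\sum_{i=1}^r(d_i+2)^2\;\ge\;4+2\sum_{i=1}^r(d_i+1)(d_i+2).
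\end{equation}
This implies \eqref{S}, so $\Virr$ is smooth. Hence so is its \'etale covering $W$, whose points $(C;z_1,\ldots,z_k)$ are curves with an ordering of their nodes. Let $\varphi_s:W\to(\PP^2_r)^s$ record the first $s$ nodes, and let $W_0$ be a component of $W$. We show by induction on $s\le k$ that $\varphi_s$ is dominant on $W_0$.

This is trivial for $s=0$. Suppose that it holds for some $s<k$. Proposition~\ref{hir}, for $r+s$ points and the finitely many data with $n\le d$, is valid on a dense open subset $U_s\subset(\PP^2)^{r+s}$. The generic tuple $(p_1,\ldots,p_r)$ lies in the projection of $U_s$. So we can choose $(C;z_1,\ldots,z_k)\in W_0$ such that $p_1,\ldots,p_r,\pi(z_1),\ldots,\pi(z_s)$ are distinct and form a point of $U_s$.

Blow up $z_1,\ldots,z_s$, with exceptional divisors $F_1,\ldots,F_s$. The strict transform $C'\subset\PP^2_{r+s}$ of $C$ has class $dE_0-\sum d_iE_i-2\sum F_j$. Its set of nodes $Z'=\{z_{s+1},\ldots,z_k\}$ meets no $F_j$. Let $e=e(C')$. By \eqref{e} and $2k\le h(h+2)$ we have
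\[
e\le h,\qquad 2s\le h(h+2)-e(e+1).
\]
Together with \eqref{I1}, this gives $d>e+1$ and
\begin{align*}
(d-e+2)^2&-(d-2h+2)^2-12s\\
&\ge\;(2h-e)(4h-e+8)-6h(h+2)+6e(e+1)\\
&=\;\tfrac12(2h-3e)^2+\tfrac52e^2+2(2h-e)\;\ge\;0 .
\end{align*}
In view of \eqref{sq}, the class
\[
(d-e-1)E_0-\sum_{i=1}^r(d_i+1)E_i-2\sum_{j=1}^sF_j
\]
therefore satisfies \eqref{H}, and its $H^1$ vanishes. Apply Proposition~\ref{key}(b) to $C'$, with $E=E_1+\cdots+E_r$ and $z=z_{s+1}$. We obtain
\[
H^1\bigl(\PP^2_r,\fm_{z_1}\cdots\fm_{z_{s+1}}\kj_Z(C)\bigr)
=H^1\bigl(\PP^2_{r+s},\fm_{z_{s+1}}\kj_{Z'}(C')\bigr)=0 .
\]
By (N2), $\varphi_{s+1}$ is a submersion at the chosen point. So it is dominant on $W_0$, which completes the induction.

It follows that any two components of $W$ meet a common fibre of $\varphi_k$. This fibre is irreducible, being open in the linear system of curves singular at $k$ given points. The components of the smooth variety $W$ are open and disjoint, so there is only one. Hence $\Virr$ is irreducible.

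For the second assertion, consider the product of the varieties $V_{irr}$ of the components of $C$. The tuples of distinct curves which meet transversally at smooth points, no three in one point, form a non-empty open subset of it. This subset is irreducible, and taking the union of the curves maps it onto $V(|D|;C)$. \qed

\section{Existence}

\subsection{Formulation of the result}

\begin{theorem}[Existence Theorem]\label{exist}
Let $r\ge10$, and let $d\ge d'$ and $d_1,\ldots,d_r$ be positive integers with
\begin{equation}\label{X}
(d'+3)^2\;\ge\;4+2\sum_{i=1}^rd_i(d_i+1).
\end{equation}
Then $\Virr\ne\emptyset$ whenever
\begin{equation}\label{range}
0\;\le\;k\;\le\;\frac{(d-1)(d-2)}2-\frac{d'(d'-1)}2\,.
\end{equation}
\end{theorem}

Existence Theorem~C of \cite{GLS} has the same conclusion under the hypothesis
\[
\frac{d'^2+6d'-1}{4}-\Bigl[\frac{d'}2\Bigr]\;>\;\sum_{i=1}^r\frac{d_i(d_i+1)}2\,,
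\]
which implies \eqref{X}. Note that \eqref{X} forces $d'\ge4$, so that the range \eqref{range} is empty for $d=d'$. We may thus assume $a:=d'+1\le d$. It will be enough to start from a smooth curve of degree $a$, rather than of degree $d'$ as in \cite{GLS}.

\subsection{Plane curves with generic multiple points}

Let $\ki=\prod\fm_{p_i}^{d_i}\subset\ko_{\PP^2}$. Proposition~\ref{hir} gives $H^1(\ki(a-1))=0$, and $H^2(\ki(a-2))=H^2(\ko_{\PP^2}(a-2))=0$. By the Castelnuovo--Mumford lemma \cite[Lecture~14]{Mum}, these two vanishings imply that $\ki(a)$ is globally generated and that $H^1(\ki(a))=0$. Hence $|aE_0-\sum d_iE_i|$ has no base points. Its self-intersection is positive, because $\sum d_i^2<a(a+4)/2\le a^2$ by \eqref{X}. By Bertini's theorem it contains a smooth irreducible curve $\Phi$, and we have $H^1(\Phi)=0$.

\subsection{Construction of nodal curves}

Let $C_0$ be the union of $\Phi$ and of $d-a$ generic members $L_j$ of $|E_0|$. This curve is nodal, its components are smooth, and $H^1(\Phi)=H^1(L_j)=0$. By Remark~\ref{add} and (N1), its nodes can be smoothed independently.

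Mark one point of $\Phi\cap L_j$ for each $j$. The number of unmarked nodes is
\[
(a-1)(d-a)+\binom{d-a}{2}\;=\;\frac{(d-1)(d-2)}2-\frac{d'(d'-1)}2\,.
\]
Keep $k$ of them and smooth all other nodes of $C_0$. The resulting curve $C$ is nodal with exactly $k$ nodes. Its normalization is a small deformation of the partial normalization of $C_0$ at the $k$ kept nodes, and the latter is connected through the marked points. So the normalization of $C$ is connected, and $C\in\Virr$. This proves Theorem~\ref{exist}. \qed

\begin{thebibliography}{GLS00}

\bibitem[ChS]{ChS} L.~Chiantini and E.~Sernesi, \emph{Nodal curves on surfaces of general type}, Math. Ann. \textbf{307} (1997), 41--56.

\bibitem[GrK]{GrK} G.-M.~Greuel and U.~Karras, \emph{Families of varieties with prescribed singularities}, Compositio Math. \textbf{69} (1989), 83--110.

\bibitem[GLS]{GLS} G.-M.~Greuel, C.~Lossen and E.~Shustin, \emph{Geometry of families of nodal curves on the blown-up projective plane}, Trans. Amer. Math. Soc. \textbf{350} (1998), 251--274. Statements are quoted from arXiv:alg-geom/9601020.

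\bibitem[GLS97]{GLS97} G.-M.~Greuel, C.~Lossen and E.~Shustin, \emph{New asymptotics in the geometry of equisingular families of curves}, Internat. Math. Res. Notices (1997), no.~13, 595--611.

\bibitem[GLS00]{GLS00} G.-M.~Greuel, C.~Lossen and E.~Shustin, \emph{Castelnuovo function, zero-dimensional schemes and singular plane curves}, J. Algebraic Geom. \textbf{9} (2000), 663--710.

\bibitem[Har]{Har} J.~Harris, \emph{On the Severi problem}, Invent. Math. \textbf{84} (1986), 445--461.

\bibitem[Hir]{Hir} A.~Hirschowitz, \emph{Une conjecture pour la cohomologie des diviseurs sur les surfaces rationnelles g\'en\'eriques}, J. Reine Angew. Math. \textbf{397} (1989), 208--213.

\bibitem[Ke1]{Ke1} T.~Keilen, \emph{Irreducibility of equisingular families of curves}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3485--3512.

\bibitem[Ke2]{Ke2} T.~Keilen, \emph{Smoothness of equisingular families of curves}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2467--2481.

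\bibitem[Mum]{Mum} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton University Press, 1966.

\bibitem[Sev]{Sev} F.~Severi, \emph{Vorlesungen \"uber algebraische Geometrie}, Anhang F, Teubner, Leipzig, 1921.

\bibitem[Tan]{Tan} A.~Tannenbaum, \emph{Families of algebraic curves with nodes}, Compositio Math. \textbf{41} (1980), 107--126.

\end{thebibliography}

\end{document}
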